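# A fast construction of SICs by Galois conjugation in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appleby, Flammia, and Kopp construct $d^2$ equiangular lines in $\mathbb C^d$ (a SIC) as a Galois conjugate of an explicit non-Hermitian "ghost". Their procedure for carrying out the conjugation is heuristic and needs very high precision. We replace it by a provable algorithm that uses no integer relation finding and no minimal polynomials. Our main result is unconditional. In any abelian extension of a real quadratic field, the values of an algebraic integer over one real place can be converted into its values over the other in time quasi-linear in the degree. Assuming the Stark conjecture for real quadratic fields, whose proof has been announced by Radchenko and Wheeler, we deduce that a SIC can be computed in expected time $d^{4+o(1)}$ in every dimension. Along each dimension tower the time is $d^{2+o(1)}$, which is essentially the size of the output.

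## 1. Introduction

Zauner conjectured that $\mathbb C^d$ contains $d^2$ equiangular lines for every $d$ [16]. Appleby, Flammia, and Kopp [2] reduced this to two statements about real quadratic fields. The first, their twisted convolution identity, was proved by Radchenko and Wheeler [11] and, in general form, in [3]. The second is the Stark conjecture [13]. Radchenko and Wheeler have since announced a proof of it, and hence of Zauner's conjecture [12].

These results still leave open how to produce the lines efficiently. The formula in [2] gives only a Galois conjugate of the desired object, over a field whose degree is typically about $d^3$. In this paper we show how to perform that conjugation quickly.

Write $e(z)=e^{2\pi i z}$.

**Definition 1.1 (displacement operators, fiducial).** Let $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=e(j/d)|j\rangle$, with indices modulo $d$. Let $\xi=-e^{\pi i/d}$. Its order $\bar d$ is $d$ for odd $d$ and $2d$ for even $d$. The *displacement operators* are $D_{\mathbf p}=\xi^{p_1p_2}X^{p_1}Z^{p_2}$. A *SIC fiducial* is a Hermitian rank-one projector $\Pi$ with $|\operatorname{Tr}(\Pi D_{\mathbf p})|^2=1/(d+1)$ for all $\mathbf p\not\equiv\mathbf 0\pmod d$.

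The images of the projectors $D_{\mathbf p}\Pi D_{\mathbf p}^\dagger$ are then $d^2$ equiangular lines. For $d\ge4$ put $K=\mathbb Q(\sqrt{(d+1)(d-3)})$, and let $\Delta<d^2$ be its discriminant. The infinitely many $d$ that give the same $K$ form its *dimension tower*.

We count bit operations on a random access machine, and $\tilde O$ hides factors polylogarithmic in its argument. "To $b$ bits" means with absolute error at most $2^{-b}$. A *Las Vegas* algorithm is a randomized algorithm whose output is always correct.

**Theorem 1.2.** *Assume the Stark Conjecture (Statement 2.4). There is a Las Vegas algorithm which, given $d\ge4$ and $b\ge1$, outputs all entries of a SIC fiducial in dimension $d$ to $b$ bits, in expected time*
$$d^{2+o(1)}\sqrt\Delta\cdot\tilde O(\sqrt\Delta+b).$$
*It evaluates the Shintani–Faddeev cocycle to only $d^{o(1)}\sqrt\Delta$ bits, whatever the value of $b$.*

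*Proof.* See Section 4.3. ∎

**Remark.** For $b\le d$ the time is at most $d^{4+o(1)}$. In a fixed tower it is $d^{2+o(1)}\tilde O(b)$, while the output has about $d^2b$ bits.

**Remark.** We know [12] only through its description in [14]. We therefore display the Stark Conjecture as a hypothesis and use it only in its classical form.

### 1.1. Ghosts and necromancy

The passage from a ghost to a SIC is called *necromancy* in [2, Sec. 8]. The method given there recognizes invariants in a ring class field by integer relation algorithms and ends with a search and a convex program. Its authors stress that it is heuristic even under their conjectures, and it needed about $10^5$ digits for $d=100$. Other computations treat special dimensions of the form $n^2+3$ [1] or individual dimensions [14].

The classical rigorous approach is to recognize the minimal polynomial of a Stark unit, using the fact that its coefficients are bounded at the second real place [13, 5]. A polynomial of degree $D$ of this kind typically has about $D^2$ digits. For SICs this is about $d^6$ in general and $d^4$ in a tower. The approach is therefore quadratic in the degree even when, as for CM class polynomials [7], the polynomial is computed in time quasi-linear in its size. Decomposing into a tower of subfields [8] does not remove the top step of the tower.

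### 1.2. The main theorem: conjugation

Let $K\subset\mathbb R$ be any real quadratic field, with conjugation $x\mapsto x'$. Let $L\subset\mathbb C$ be a finite abelian extension of $K$.

**Definition 1.3 (ghost values, live values).** For $\alpha\in L$, the numbers $\gamma\alpha$ with $\gamma\in\operatorname{Gal}(L/K)$ are its *ghost values*. A *live embedding* is an embedding $g:L\to\mathbb C$ that is nontrivial on $K$. The numbers $g(\gamma\alpha)$ are the *live values* of $\alpha$ for $g$.

**Theorem 1.4.** *Let $\Gamma=\operatorname{Gal}(L/K)$ have order $D$ and be given as a product of cyclic groups. Let a unit $\varepsilon>1$ of $K$ be given. Let $\theta_1,\dots,\theta_n\in\mathcal O_L$, and let $B\ge\log_2(2nD\varepsilon)$ be a given integer such that all their conjugates over $\mathbb Q$ have modulus at most $2^B$.*

*There is a Las Vegas algorithm which takes the ghost values $\gamma\theta_i$, indexed by $\Gamma$, to $O(B\log^3 2D)$ bits. It returns all the live values $g(\gamma\theta_i)$ to $b$ bits, for a single live embedding $g$, in expected time $\tilde O(nD(B+b))$.*

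*Proof.* See Section 3.4. ∎

The proof has three steps.

1. A product of Lagrange resolvents whose characters multiply to $1$ can be moved between the two real places by rounding in $\mathcal O_K$. These products are analogues of Jacobi sums.
2. The product formula shows that many resolvents are not too small. From them we build an algebraic integer of small size, none of whose relevant resolvents is small.
3. The phases of its resolvents are recovered from polylogarithmically many Fourier transforms per cyclic factor.

The third step is a form of bispectrum inversion, familiar from signal processing [4]. That method requires nonvanishing Fourier coefficients, which the second step supplies in quantitative form.

We do not settle the deeper questions left by [2]. In particular, we do not show that its list of SICs is complete, and we prove nothing about the Stark conjectures in higher degree. The algorithm has not been implemented.

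### 1.3. Table of notation

| Notation | Terminology | Defined in |
|---|---|---|
| $\varepsilon,\ \eta,\ N$ | unit of trace $d-1$, its cube, $\operatorname{Tr}\eta-2$ | Sec. 2 |
| $\tau_c,\ \mathfrak b_c$ | representatives of a narrow class $c$ | Sec. 2.1 |
| $F_c,\ u_c,\ \theta_c$ | real multiplication values | Def. 2.2 |
| $\tilde\Pi$ | ghost fiducial | Thm. 2.5 |
| $\hat\alpha,\ \check\alpha$ | ghost and live resolvents | Def. 3.1 |
| $\mathcal X,\ \mathcal S$ | relevant and large characters | Def. 3.4 |

## 2. Real multiplication values and their Galois action

This section collects the arithmetic input. Fix $d\ge4$ and put
$$\varepsilon=\tfrac12\bigl(d-1+\sqrt{(d+1)(d-3)}\bigr),\qquad \eta=\varepsilon^3,\qquad N=\eta+\eta^{-1}-2=d^2(d-3).$$

### 2.1. Reduced numbers

Call $\tau\in K$ *reduced* if $\tau>1>\tau'>0$ and $\mathbb Z+\mathbb Z\tau$ is a fractional $\mathcal O_K$-ideal. The map $\tau\mapsto1/(\lceil\tau\rceil-\tau)$ permutes the reduced numbers. Its cycles correspond to the narrow ideal classes, and the product over a cycle is the least totally positive unit greater than $1$ [15].

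For each narrow class $c$, choose a reduced $\tau_c$ such that $\mathfrak b_c=\mathbb Z+\mathbb Z\tau_c$ lies in $c$. We take $\mathfrak b_1=\mathcal O_K$.

**Lemma 2.1.** *The reduced numbers can be listed in time $\tilde O(\Delta)$, and their sum is at most $\Delta^{1/2+o(1)}$.*

*Proof.* If $\tau$ is reduced, then $\tau-1$ is the positive root of $aX^2+kX-n$, where $a,n>0$ and $k^2+4an=\Delta$. The divisor bound shows that there are at most $\Delta^{1/2+o(1)}$ such triples, and trial division lists them.

The integral ideal $a(\mathbb Z+\mathbb Z\tau)$ has norm $a\le\Delta$ and determines $\tau$. Moreover $\tau<1+\tau-\tau'=1+\sqrt\Delta/a$. The number of ideals of norm $a$ is at most the number of divisors of $a$. Hence the terms $\sqrt\Delta/a$ sum to $O(\sqrt\Delta\log^2\Delta)$. ∎

### 2.2. The pentagon relation

For $\operatorname{Im}\tau>0$ and $\mathbf r\in\mathbb Q^2\setminus\mathbb Z^2$ let
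$$\varpi(z,\tau)=\prod_{j\ge0}\bigl(1-e(z+j\tau)\bigr),\qquad \varpi_{\mathbf r}(\tau)=\varpi(r_2\tau-r_1,\tau).$$
If $A\in\mathrm{SL}_2(\mathbb Z)$ fixes $\mathbf r$ modulo $\mathbb Z^2$, the *Shintani–Faddeev cocycle* is
$$\mathrm{Sh}^{\mathbf r}_A(\tau)=\varpi_{\mathbf r}(A\tau)/\varpi_{\mathbf r}(\tau).$$
It continues to the real fixed points of $A$ when $\operatorname{Tr}A>2$, and its value there depends only on $\mathbf r$ modulo $\mathbb Z^2$ [10].

**Definition 2.2 (real multiplication values).** Let $A_c\in\mathrm{SL}_2(\mathbb Z)$ satisfy $A_c\binom{\tau_c}{1}=\eta\binom{\tau_c}{1}$. Let $G_c=(\eta-1)^{-1}\mathfrak b_c/\mathfrak b_c$, a group of order $N$ containing $d^{-1}\mathfrak b_c/\mathfrak b_c$. For nonzero $x=r_2\tau_c-r_1$ in $G_c$ put
$$F_c(x)=\frac{e^{\pi i\Psi(A_c)/12}}{\mathrm{Sh}^{\mathbf r}_{A_c}(\tau_c)},\qquad u_c(x)=\frac{F_c(-x)}{F_c(x)},\qquad \theta_c(x)=\frac{\eta^{1/2}}{F_c(x)},$$
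where $\Psi$ is the Rademacher invariant [2, Sec. 1.4]. Set $F_c^\pm(x)=F_c(x)$ for $x\ne0$, and $F_c^\pm(0)=\eta^{\pm1/2}$.

The group $G_c$ carries the $2N$-th roots of unity
$$\langle x\rangle=\pm\, e\!\left(-\frac{(\eta-\eta')\,xx'}{2(\tau_c-\tau_c')}\right),\tag{2.1}$$
with the plus sign exactly when $(\eta-1)x\in2\mathfrak b_c$. The associated symmetric bicharacter is $\langle x;y\rangle=\langle x+y\rangle/(\langle x\rangle\langle y\rangle)$.

**Theorem 2.3 (Radchenko–Wheeler).** *For $y,v\in G_c$ with $v\neq0$, we have $F_c(v)F_c(-v)=\langle v\rangle^{-1}$ and*
$$\frac1{\sqrt N}\sum_{x\in G_c}\langle x;y\rangle\frac{F_c^+(x)}{F_c^-(x+v)}=\frac{1}{F_c(v)}\,\frac{F_c^+(y+v)}{F_c^-(y)}.\tag{2.2}$$

*Proof.* See [11, Thm. 2] and the dictionary in [3, Prop. 2.1]. The vector $(u_1,u_2)$ used there corresponds to $x=(u_1\tau_c+u_2)/(\eta^{-1}-1)$. ∎

### 2.3. The Stark Conjecture and the ghost fiducial

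By Kopp's limit formula [10, Thm. 1.1], $u_c(x)$ is a power of the Stark unit attached to the class of $x\mathfrak m\mathfrak b_c^{-1}$ modulo $\mathfrak m\infty_2$. Here $\mathfrak m$ is the annihilator of $x$, the representative is chosen with $x'>0$, and the exponent depends only on $\mathfrak m$ and $\eta$. The Stark Conjecture therefore gives the following; see [2, Secs. 2.3, 2.6, 2.7].

**Statement 2.4 (Stark Conjecture, in the form used here).** *Each $u_c(x)$ is a unit of the narrow ray class field of $K$ modulo $2N$. Its conjugates over the second real place of $K$ have modulus $1$. Let $\mathfrak a$ be an integral ideal coprime to $2N$, with Artin symbol $\sigma$, and write $\alpha\mathfrak a^{-1}\mathfrak b_c=\mathfrak b_{c^*}$ with $\alpha$ totally positive. Then $\sigma(u_c(x))=u_{c^*}(\alpha x)$.*

Let $Q(\mathbf p)=(p_1-\tau_1p_2)(p_1-\tau_1'p_2)$ and $x_{\mathbf p}=(p_2\tau_1-p_1)/d$. Let $f=\sqrt{(d+1)(d-3)/\Delta}$ and $s(\mathbf p)=d+(1+d)(1+p_1)(1+p_2)$.

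**Theorem 2.5 ([2, 3, 11]).** *Assume Statement 2.4, and let*
$$\tilde\Pi=\frac1d\,I+\frac1{d(\varepsilon^2+\varepsilon)}\sum_{\substack{0\le p_1,p_2<d\\ \mathbf p\ne\mathbf 0}}(-1)^{s(\mathbf p)}\,\xi^{-fQ(\mathbf p)}\,\theta_1(x_{\mathbf p})\,D_{\mathbf p}.\tag{2.3}$$
*Then $g(\tilde\Pi)$ is a SIC fiducial for every $g\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ that is nontrivial on $K$.*

*Proof.* Since $\eta^{1/2}\sqrt{d+1}=\varepsilon^2+\varepsilon$, this is the ghost fiducial of [2] for the tuple $(d,1,Q)$ with trivial twist. The claim is the existence theorem of [2, Sec. 1.6]. The twisted convolution identity that it needs is proved in [11, Thm. 7] and [3, Thm. 1.1], the shifts $0$ and $1$ being equivalent by [2, Sec. 5.5]. ∎

### 2.4. The signs in the Galois action

Statement 2.4 determines the conjugates of $F_c(x)$ only up to sign, and the algorithm needs the signs. The rule below agrees with the one conjectured by DiCapua [6]. It may well be contained in [12], and we include a proof without any claim of priority.

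**Proposition 2.6.** *Assume Statement 2.4, and let $\mathfrak a,\alpha,c^*$ be as there. If $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)$ extends the Artin symbol of $\mathfrak a$, then $\sigma(\theta_c(x))=\theta_{c^*}(\alpha x)$ for all nonzero $x\in G_c$.*

*Proof.* Multiplication by $\alpha$ is an isomorphism $G_c\to G_{c^*}$. We have $\tau_c-\tau_c'=\sqrt\Delta\operatorname{Nm}\mathfrak b_c$, and $\operatorname{Nm}\mathfrak a$ is odd. So (2.1) gives $\langle\alpha x\rangle=\langle x\rangle^{\operatorname{Nm}\mathfrak a}=\sigma\langle x\rangle$.

Let $\sigma(\eta^{1/2})=\kappa\eta^{1/2}$ with $\kappa=\pm1$. Since $\sqrt N=\eta^{-1/2}(\eta-1)$, also $\sigma(\sqrt N)=\kappa\sqrt N$.

Put $F=F_{c^*}$, and define $E^\pm$ on $G_{c^*}$ by $E^\pm(\alpha x)=\sigma(F_c^\pm(x))$. Then $E$ satisfies (2.2) with $\kappa\sqrt N$ in place of $\sqrt N$. Theorem 2.3 gives
$$F_c(x)^{-2}=\langle x\rangle\,u_c(x).\tag{2.4}$$
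Hence $E^\pm=rF^\pm$ for a function $r:G_{c^*}\to\{\pm1\}$. The function $r$ is even, because $E(-x)/E(x)=F(-x)/F(x)$ by Statement 2.4.

Fix $v\ne0$ and consider
$$\frac1{\sqrt N}\sum_{x,y}\langle x;y\rangle\,\frac{F^+(x)}{F^-(x+v)}\,\frac{E^+(y)}{E^-(y+v)}.$$
Summing first over $x$ gives $C/F(v)$, and summing first over $y$ gives $\kappa C/E(v)$, where
$$C=\sum_x r(x)\,r(x+v)\,\frac{F^+(x)F^+(x+v)}{F^-(x)F^-(x+v)}.$$
The terms $x=0$ and $x=-v$ together contribute $2r(0)r(v)\eta$, and every other term is $\pm1$. Since $\eta$ is irrational, $C\ne0$. Thus $E(v)=\kappa F(v)$, which is the assertion. ∎

## 3. Proof of main theorems (1): Conjugation

We use the notation of Theorem 1.4 and adjoin $\theta_0=1$ to the list. Put $\ell=\lceil1+\log_2D\rceil$. Since $\sqrt\Delta\le\varepsilon+1$, we have $\log\Delta=O(B)$.

We use two standard tools. First, a Fourier transform or convolution on an abelian group of order $m$, with $P$-bit data, costs $\tilde O(mP)$. Second, an explicitly listed abelian group of order $m$ can be decomposed into cyclic factors with $\tilde O(m)$ group operations. To do so, adjoin generators one at a time, record the relations, and take a Smith normal form.

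### 3.1. Balanced products of resolvents

**Definition 3.1 (resolvents).** For $\alpha\in L$, a character $\chi$ of $\Gamma$, and a live embedding $g$, put
$$\hat\alpha(\chi)=\sum_{\gamma\in\Gamma}\chi(\gamma)\,\gamma\alpha,\qquad \check\alpha(\chi)=\sum_{\gamma\in\Gamma}\chi(\gamma)\,g(\gamma\alpha).$$

The live embeddings are the maps $g\delta$ with $\delta\in\Gamma$. Replacing $g$ by $g\delta$ multiplies $\check\alpha(\chi)$ by $\chi(\delta)^{-1}$. The complex conjugate of $g$ is again a live embedding, so
$$|\check\alpha(\chi^{-1})|=|\check\alpha(\chi)|.\tag{3.1}$$

**Lemma 3.2.** *Let $a\in\mathcal O_K$ satisfy $|a|,|a'|\le2^H$, where $H\ge B$. From $a$ to $O(H)$ bits, one can find $a$ exactly in time $\tilde O(H)$.*

*Proof.* Take the least $j$ with $\varepsilon^j\ge2^{H+3}\sqrt\Delta$, and put $w=\varepsilon^ja$. Then $|w'\sqrt\Delta|\le\frac18$. So the integers $\operatorname{Tr}w$ and $\operatorname{Tr}(w\sqrt\Delta)$ lie within $\frac18$ of $w$ and $w\sqrt\Delta$ respectively. They are found by rounding once $a$ is known to within $2^{-H-5}/(\Delta\varepsilon)$, and they determine $a$. ∎

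**Lemma 3.3.** *Let $\alpha_1,\dots,\alpha_t\in\mathcal O_L$ have all conjugates bounded by $2^H$, where $H\ge B$. Let $\chi_1,\dots,\chi_t$ satisfy $\chi_i^m=1$ and $\chi_1\cdots\chi_t=1$. Then the numbers*
$$J(a)=\prod_{i=1}^t\check\alpha_i(\chi_i^a),\qquad a\in\mathbb Z/m\mathbb Z,$$
*do not depend on $g$. Given the $\hat\alpha_i(\chi_i^a)$ to $O(tH)$ bits, all $m$ of them can be computed to $b$ bits in time $\tilde O(mt(tH+b))$.*

*Proof.* For $j\in\mathbb Z/m\mathbb Z$ let
$$c_j=\sum_{\chi_1(\gamma_1)\cdots\chi_t(\gamma_t)=e(j/m)}(\gamma_1\alpha_1)\cdots(\gamma_t\alpha_t).$$
Multiplying all the $\gamma_i$ by one element of $\Gamma$ preserves the condition of summation. Hence $c_j\in\mathcal O_K$, and $|c_j|,|c_j'|\le(D2^H)^t\le 2^{2tH}$. Expanding the products gives
$$\prod_i\hat\alpha_i(\chi_i^a)=\sum_jc_j\,e(aj/m),\qquad J(a)=\sum_jc_j'\,e(aj/m).\tag{3.2}$$
Invert the first transform, recover each $c_j$ exactly by Lemma 3.2, conjugate, and apply the second transform. ∎

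We shall often apply Lemma 3.3 once for each cyclic subgroup $C$ of the character group. For $m\le D$ we have $m/\varphi(m)\le1+\log_2m\le\ell$, and therefore
$$\sum_{C\text{ cyclic}}|C|=\sum_\chi\frac{\operatorname{ord}\chi}{\varphi(\operatorname{ord}\chi)}\le D\ell.\tag{3.3}$$
In particular, by (3.1) and the pairs $(\chi,\chi^{-1})$, **all the moduli $|\check\alpha(\chi)|$ can be computed to $b$ bits in time $\tilde O(D(H+b))$.**

### 3.2. Large resolvents

An individual resolvent may vanish, and the elementary lower bound for a nonzero one is exponentially small in $D$. The next lemma shows that there are nevertheless enough large ones.

**Definition 3.4 (relevant and large characters).** Let $\mathcal X$ be the group generated by the $\chi$ for which some $\check\theta_i(\chi)$ is nonzero. Let $\mathcal S$ be the set of $\chi$ for which some $|\check\theta_i(\chi)|$ is at least $2^{-6B}$.

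The set $\mathcal S$ contains $1$, because $\theta_0=1$. It is closed under inversion by (3.1).

**Lemma 3.5.** *Let $k=12\ell^2$. Every element of $\mathcal X$ is a product of $k$ elements of $\mathcal S$.*

*Proof.* Suppose that $\chi$ has order $m$ and that $\check\theta(\chi)\ne0$, where $\theta=\theta_i$. By (3.1) and (3.2), $z=\check\theta(\chi)\check\theta(\chi^{-1})$ is a nonzero algebraic integer in $K(e(1/m))$.

Identify $\operatorname{Gal}(K(e(1/m))/K)$ with a subgroup $U$ of $(\mathbb Z/m\mathbb Z)^\times$ of index at most $2$. By (3.2), the conjugate of $z$ under $a\in U$ has modulus $|\check\theta(\chi^a)|^2$. The other $|U|$ conjugates are products of two ghost resolvents. All $2|U|$ conjugates have modulus at most $(D2^B)^2\le2^{4B}$.

Suppose that $|\check\theta(\chi^a)|<2^{-6B}$ for $t>|U|/2$ values of $a\in U$. Then the norm of $z$ has modulus less than
$$2^{-12Bt+4B(2|U|-t)}<1,$$
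which is impossible. So $T=\mathcal S\cap\langle\chi\rangle$ contains at least $\varphi(m)/4\ge m/(4\ell)$ generators of $\langle\chi\rangle$. It is also symmetric and contains $1$.

Consider a shortest path $1=y_0,y_1,\dots,y_q$ in the Cayley graph of $\langle\chi\rangle$ with respect to $T$. The sets $y_0T,y_3T,y_6T,\dots$ are pairwise disjoint. Hence $q\le3m/|T|\le12\ell$, and every element of $\langle\chi\rangle$ is a product of $12\ell$ elements of $\mathcal S$. Finally, $\mathcal X$ is generated by at most $\ell$ such characters $\chi$. ∎

We can now compute $\mathcal X$. Approximate all $|\check\theta_i(\chi)|$ to $6B+2$ bits, and keep the $\chi$ for which some approximation is at least $2^{-6B-1}$. The resulting set contains $\mathcal S$ and lies in $\mathcal X$, so it generates $\mathcal X$.

### 3.3. A well-conditioned element

**Lemma 3.6.** *Choose integers $r_{s,i,\delta}$ independently and uniformly from $\{1,\dots,2kD\}$, and put*
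$$\beta=\prod_{s=1}^k\ \Bigl(\,\sum_{i=0}^n\sum_{\delta\in\Gamma}r_{s,i,\delta}\,\delta\theta_i\Bigr)\in\mathcal O_L.$$
*All conjugates of $\beta$ are bounded by $2^{O(kB)}$. With probability at least $\frac12$,*
$$|\check\beta(\chi)|\ge2^{-8kB}\quad\text{for every }\chi\in\mathcal X.$$

*Proof.* The upper bound is immediate. Fix $\chi\in\mathcal X$. Then $\check\beta(\chi)$ is a multilinear form in the $k$ blocks of variables $r_{s,\cdot,\cdot}$. The coefficient of $\prod_sr_{s,i_s,\delta_s}$ is
$$W(\mathbf i,\boldsymbol\delta)=\sum_\gamma\chi(\gamma)\prod_sg(\gamma\delta_s\theta_{i_s}).$$
By Lemma 3.5, write $\chi=\chi_1\cdots\chi_k$ with $|\check\theta_{i_s}(\chi_s)|\ge2^{-6B}$ for suitable $i_s$. Then
$$\sum_{\boldsymbol\delta\in\Gamma^k}W(\mathbf i,\boldsymbol\delta)\prod_s\chi_s(\delta_s)=D\prod_s\check\theta_{i_s}(\chi_s).$$
So some coefficient has modulus $w\ge D^{1-k}2^{-6kB}\ge2^{-7kB}$.

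We claim that a $j$-linear form with a coefficient of modulus $w$ has modulus at least $2^{-j}w$, except with probability $j/(2kD)$. This is trivial for $j=0$. For $j>0$, write the form as $ar+a^*$, where $r$ is the variable of the last block that occurs in the distinguished monomial. Here $a$ and $a^*$ do not involve $r$, and $a$ is a $(j-1)$-linear form with a coefficient of modulus $w$. At most one integer $r$ satisfies $|ar+a^*|<|a|/2$, so the claim follows by induction.

Take $j=k$ and sum the failure probabilities over the at most $D$ characters in $\mathcal X$. ∎

### 3.4. Recovering the phases

*Proof of Theorem 1.4.* Let $H=O(kB)$ be large enough that $2^H$ bounds the conjugates of $\beta$ and $H\ge8kB+2$. Ghost computations will use $O(\ell H)=O(B\ell^3)$ bits. Live computations will use $b^*=b+O(\ell H)$ bits, with a sufficiently large constant.

**Step 1: choose $\beta$.** Compute the ghost resolvents of the $\theta_i$, and then $\mathcal X$. Sample $\beta$ as in Lemma 3.6. Its ghost values are products of $k$ sums of convolutions. From them compute $\hat\beta$ and the moduli $|\check\beta(\chi)|$. Accept $\beta$ if every computed modulus on $\mathcal X$ is at least $2^{-8kB-1}$, and otherwise resample. The expected number of trials is at most $2$.

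From now on $|\check\beta(\chi)|\ge2^{-H}$ on $\mathcal X$. Define $\phi(\chi)\in\mathbb R/\mathbb Z$ by $\check\beta(\chi)=|\check\beta(\chi)|\,e(\phi(\chi))$.

**Step 2: cyclic factors.** Write $\mathcal X$ as a direct product $\langle\psi_1\rangle\times\dots\times\langle\psi_t\rangle$ with $t\le\ell$. Let $C=\langle\psi\rangle$ be one factor, of order $m$. For $1\le q\le m$ and $\chi\in C$ put
$$\rho_q(\chi)=q\,\phi(\chi)-\phi(\chi^q).$$
Then $\rho_1=0$, and
$$\rho_{u+v}(\chi)=\rho_u(\chi)+\rho_v(\chi)+\bigl[\phi(\chi^u)+\phi(\chi^v)-\phi(\chi^{u+v})\bigr].$$
Apply Lemma 3.3 to copies of $\beta$ with the characters $(\psi^u,\psi^v,\psi^{-u-v})$, and again with $(\psi^{u+v},\psi^{-u-v})$. The quotient of the results gives the bracket for all $\chi\in C$ at once. By binary expansion of $q$, the whole function $\rho_q$ is obtained from $O(\ell)$ applications of the lemma, with a loss of $O(\ell)$ bits. We may assume that its error is at most $1/(16m^2)$.

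Lemma 3.3 with one factor gives $\phi(1)$. So $\rho_m$ gives $m\phi(\chi)$, which leaves $m$ equally spaced candidates for each $\phi(\chi)$.

Choose any candidate for $\phi(\psi)$. This is legitimate for all the factors simultaneously. Indeed, the map $\delta\mapsto(\psi_1(\delta),\dots,\psi_t(\delta))$ is onto the product of the corresponding groups of roots of unity, so some live embedding $g$ realizes all our choices. Fix this $g$.

Suppose that the correct candidate for $\phi(\chi)$ is known. The computed value of $q\phi(\chi)-\rho_q(\chi)$ then differs from the correct candidate for $\phi(\chi^q)$ by at most
$$\frac{m+2}{16m^2}<\frac1{2m}.$$
It therefore identifies that candidate. We continue with the candidate itself, so errors do not accumulate.

Let $q$ run through the primes dividing $m$ and through generators of $(\mathbb Z/m\mathbb Z)^\times$. These $O(\ell)$ numbers generate the multiplicative monoid $\mathbb Z/m\mathbb Z$. A breadth-first search from $\psi$ thus determines $\phi$ on all of $C$ in $O(m\ell)$ steps. We now know $\check\beta$ on every factor $\langle\psi_j\rangle$.

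**Step 3: all characters.** For each cyclic subgroup of $\mathcal X$ choose a generator $\chi$, and write $\chi=\chi_1\cdots\chi_t$ with $\chi_j\in\langle\psi_j\rangle$. The order of each $\chi_j$ divides that of $\chi$. Lemma 3.3 with $m=\operatorname{ord}\chi$ gives
$$\check\theta_i(\chi^a)\prod_{j=1}^t\check\beta(\chi_j^{-a})\qquad\text{for all }a.$$
The product over $j$ is known from Step 2 and has modulus at least $2^{-\ell H}$. Dividing by it gives $\check\theta_i(\chi^a)$.

This determines $\check\theta_i$ on $\mathcal X$, and it vanishes elsewhere. An inverse Fourier transform gives the live values $g(\gamma\theta_i)$.

By Lemma 3.3 and (3.3), each step costs $\tilde O(nD(B+b))$. Only Step 1 is randomized, and its outcome is verified. ∎

## 4. Proof of main theorems (2): Construction of SICs

We return to the notation of Section 2. It remains to compute the ghost values and to index them by a Galois group.

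### 4.1. Calculating the ghost values

Let $\sigma_S(z,\tau)$ be the continuation of $\varpi(z/\tau,-1/\tau)/\varpi(z,\tau)$. For $\tau>0$ and $-1<\operatorname{Re}z<\tau$, the integral formula for the double sine function reads [2, Sec. 8.2]
$$\sigma_S(z,\tau)=\exp\Bigl(\tfrac{\pi i}{12\tau}\bigl(6z^2+6(1-\tau)z+\tau^2-3\tau+1\bigr)+I(z,\tau)\Bigr).\tag{4.1}$$
Here $I(z,\tau)=\int_0^\infty h(t)\,dt$, with
$$h(t)=\frac{e^{-(z+1)t}-e^{-(\tau-z)t}}{t(1-e^{-t})(1-e^{-\tau t})}-\frac{\tau-1-2z}{\tau t^2}.$$

**Proposition 4.1.** *For all narrow classes $c$ and all nonzero $x\in d^{-1}\mathfrak b_c/\mathfrak b_c$,*
$$\bigl|\log|\theta_c(x)|\bigr|\le d^{o(1)}\sqrt\Delta.$$
*If $P$ is at least this bound, all these numbers can be computed to $P$ bits in time $d^{o(1)}\sqrt\Delta\cdot\tilde O(d^2P+P^3)$.*

*Proof.* **A product formula.** We first recall Shintani's factorization, with its phase. Put $\omega_0=\tau_c$, $b_j=\lceil\omega_j\rceil$, and $\omega_{j+1}=1/(b_j-\omega_j)$. After $O(\log d)$ turns around the cycle we reach an index $n$ with $\omega_n=\omega_0$ and $\omega_1\cdots\omega_n=\eta$. Then
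$$A_c=M_0\cdots M_{n-1},\qquad M_j=\begin{pmatrix}b_j&-1\\1&0\end{pmatrix}.$$

Let $\mathbf r^{(n)}\in[0,1)^2$ represent $x$. Define $\mathbf r^{(j)}\in[0,1)^2$ by $\mathbf r^{(j)}\equiv M_j\mathbf r^{(j+1)}$ modulo $\mathbb Z^2$, so that $\mathbf r^{(0)}=\mathbf r^{(n)}$. The second coordinate of $M_j\mathbf r^{(j+1)}$ already lies in $[0,1)$, and $\varpi_{\mathbf r}$ is periodic in $r_1$. Hence, on the upper half-plane,
$$\frac{\varpi_{\mathbf r^{(j)}}(M_j\tau)}{\varpi_{\mathbf r^{(j+1)}}(\tau)}=\sigma_S\bigl(r_2^{(j+1)}\tau-r_1^{(j+1)},\tau\bigr).$$
Telescoping and continuing to $\tau_c$ gives
$$\mathrm{Sh}^{\mathbf r}_{A_c}(\tau_c)=\prod_{j=1}^n\sigma_S(z_j,\omega_j),\qquad z_j=r_2^{(j)}\omega_j-r_1^{(j)}\in\bigl[-1+\tfrac1d,\ \omega_j-\tfrac1d\bigr].\tag{4.2}$$

**Size.** Let $\tau$ be reduced, so that $1<\tau<d+1$. Let $z_0\in[-1+\frac1d,\tau-\frac1d]$, and let $z$ lie in the disc about $z_0$ of radius $\frac12\min(z_0+1,\tau-z_0)$. Then $z+1$ and $\tau-z$ have modulus at least $1/(2d)$ and argument at most $\pi/6$ in absolute value. Consequently
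$$h(t)\ll|t|^{-2}+|t|^{-1}e^{-|t|/(4d)}\qquad\bigl(|\arg t|\le\pi/6,\ |t|\ge1/\tau\bigr).$$
The function $h$ is holomorphic on $|t|\le1/\tau$, and it is $O(\tau^2)$ there by the maximum principle. Thus $I(z,\tau)\ll\tau+\log d$. Each reduced number occurs $O(\log d)$ times in (4.2), so Lemma 2.1 gives the asserted bound.

**Evaluation.** We use the following consequence of Cauchy's estimates. Suppose that a function is holomorphic and bounded by $2^{O(P)}$ on a disc of radius $4R$. Sample it at $O(P)$ equally spaced points of the concentric circle of radius $2R$. One Fourier transform then gives a polynomial of degree $O(P)$ that approximates it to any prescribed $O(P)$ bits on the disc of radius $R$.

First apply this to $h$. Beyond $T=O(dP)$, the first term of $h$ is negligible and the second integrates exactly. The interval $[0,T]$ is covered by $O(\log dP)$ discs to which the approximation applies. So one value of $I(z,\tau)$ costs $\tilde O(P^2)$.

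Next apply it to $z\mapsto I(z,\tau)$. The interval $[-1+\frac1d,\tau-\frac1d]$ is covered by $O(\log d)$ suitable discs, and the corresponding polynomials cost $\tilde O(P^3)$ in all.

A polynomial of degree $O(P)$ with coefficients bounded by $2^{O(P)}$ can be evaluated to $O(P)$ bits at $P$ points of the unit disc in time $\tilde O(P^2)$ [9]. After rescaling, we can therefore tabulate the exponent in (4.1) at all $d^2$ points $z=(p_2\tau-p_1)/d$ with $0\le p_1,p_2<d$, in time $\tilde O(d^2P+P^3)$.

Do this for each reduced $\tau$, form the sums prescribed by (4.2), and exponentiate. The invariant $\Psi(A_c)$ is computed by Dedekind reciprocity in time polylogarithmic in $d$. Lemma 2.1 gives the total cost. ∎

### 4.2. Indexing by the ray class group

Let $L$ be the narrow ray class field of $K$ modulo $\bar d$, and let $\Gamma$ be its Galois group over $K$. An integral ideal coprime to $\bar d$ can be written as $y\mathfrak b_c^{-1}$, with $y\in\mathfrak b_c$ totally positive. This identifies $\Gamma$ with the set of pairs $(c,y)$, where $y$ generates the $\mathcal O_K$-module $\mathfrak b_c/\bar d\mathfrak b_c$ and is taken up to totally positive units. By Lemma 2.1,
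$$D=|\Gamma|\le d^{2+o(1)}\sqrt\Delta.$$

The group law is
$$(c_1,y_1)(c_2,y_2)=(c_1c_2,\ \alpha y_1y_2),$$
where $\alpha$ is totally positive and $\alpha\mathfrak b_{c_1}\mathfrak b_{c_2}=\mathfrak b_{c_1c_2}$. For each reduced number, store its class and a totally positive multiplier carrying its lattice to the chosen representative. Gauss reduction and one table lookup then give $\alpha$ in polylogarithmic time.

Since $\eta\equiv1\pmod d$, we have $\eta^2\equiv1\pmod{\bar d}$. Each orbit of the units therefore has $O(\log d)$ elements, and we can choose canonical representatives in polylogarithmic time. Hence $\Gamma$ can be listed and decomposed into cyclic factors in time $d^{2+o(1)}\sqrt\Delta$.

**Lemma 4.2.** *Assume Statement 2.4, and let $x\in d^{-1}\mathcal O_K/\mathcal O_K$ be nonzero. Then $\theta_1(x)$ and $\xi$ lie in $\mathcal O_L$, and their live values have modulus at most $1$. The element $(c,y)$ acts by*
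$$\theta_1(x)\mapsto\theta_c(yx),\qquad \xi\mapsto\xi^{\,yy'/\operatorname{Nm}\mathfrak b_c}.$$

*Proof.* The assertions about $\xi$ are cyclotomic reciprocity.

Given $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)$, represent its restriction to the narrow ray class field modulo $2N$ by an integral ideal $y\mathfrak b_c^{-1}$. Since $\bar d$ divides $2N$, the image of $\sigma$ in $\Gamma$ is $(c,y)$. Proposition 2.6 with $\alpha=y$ gives $\sigma(\theta_1(x))=\theta_c(yx)$.

If $\sigma$ fixes $L$, we may take $c=1$ and $y\equiv1\pmod{\bar d}$. So $\theta_1(x)\in L$. Finally, (2.4) gives $\theta_1(x)^2=\eta\langle x\rangle u_1(x)$. Hence $\theta_1(x)$ is a unit whose live values have modulus $\eta^{-1/2}$. ∎

### 4.3. Assembling the fiducial

*Proof of Theorem 1.2.* The orbits of $(\mathcal O_K/\bar d\mathcal O_K)^\times$ on $d^{-1}\mathcal O_K/\mathcal O_K$ correspond to the ideal divisors of $d$. There are $d^{o(1)}$ of them. Choose a representative $x_i$ of each nonzero orbit.

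Apply Theorem 1.4 to $\xi$ and the numbers $\theta_1(x_i)$. By Proposition 4.1 and Lemma 4.2 we may take
$$n=d^{o(1)},\qquad D\le d^{2+o(1)}\sqrt\Delta,\qquad B=d^{o(1)}\sqrt\Delta.$$
The required precision is $P=d^{o(1)}\sqrt\Delta$. Since $P^2\le d^{2+o(1)}$, Proposition 4.1 supplies the ghost values in time $d^{2+o(1)}\Delta$, and Lemma 4.2 indexes them by $\Gamma$.

Theorem 1.4 now returns the live values to $b+O(\log d)$ bits, for one live embedding $g$, in expected time $d^{2+o(1)}\sqrt\Delta\cdot\tilde O(\sqrt\Delta+b)$.

Every $x_{\mathbf p}$ in (2.3) equals $yx_i$ for some $i$ and some $(1,y)\in\Gamma$. So the output contains $g(\theta_1(x_{\mathbf p}))$. It also determines the residue $a$ modulo $\bar d$ for which $g(\xi)=\xi^a$. We have $g(\varepsilon)=\varepsilon^{-1}$ and $g(D_{\mathbf p})=D_{(p_1,\,ap_2)}$.

Substituting these values into (2.3) and performing $d$ Fourier transforms of length $d$ gives every entry of $g(\tilde\Pi)$ to $b$ bits. By Theorem 2.5, this matrix is a SIC fiducial. ∎
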